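\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Monochromatic sumsets from the countable chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that after adding $\beth_\omega$ Cohen reals, every finite coloring of $\mathbb{R}$ is constant on $X+X$ for some infinite $X$, and that for two colors this holds in $\mathrm{ZFC}$. We give a short proof of his theorem that needs neither $\Delta$-systems nor the Erd\H{o}s--Rado theorem. The only property of the forcing it uses is the countable chain condition, so the conclusion holds in every ccc extension whose continuum is at least the $\beth_\omega$ of the ground model.
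\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
For a commutative semigroup $H$ and $r\in\omega$, we write $H\to^+(\aleph_0)_r$ if every coloring $f:H\to r$ is constant on $X+X=\{x+y: x,y\in X\}$ for some infinite $X\subset H$.
\end{definition}

Ramsey's theorem takes care of the sums with $x\neq y$, and the problem is to give the doubles $2x$ the same color. In $\mathbb{N}$ this can fail with three colors, by Hindman \cite{Hindman}. The case of two colors, Owings's problem, was recently settled positively by Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Owings}. For rational vector spaces the answer depends on the dimension:
\begin{enumerate}
\item Hindman, Leader and Strauss \cite{HLS} showed that in each dimension below $\aleph_\omega$ the relation fails for some finite $r$;
\item Leader and Russell \cite{LR} showed that in dimension $\beth_\omega$ it holds for every finite $r$.
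\end{enumerate}

The second result rests on the Erd\H{o}s--Rado theorem, which is of no help in dimension $2^{\aleph_0}$. Nevertheless, Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky \cite{6authors} used an $\omega_1$-Erd\H{o}s cardinal to obtain a model where $\mathbb{R}\to^+(\aleph_0)_r$ for all $r$. Zhang \cite{Zhang} then showed that adding $\beth_\omega$ Cohen reals is enough, and that the case $r=2$ is a theorem of $\mathrm{ZFC}$. His forcing argument applies a higher-dimensional $\Delta$-system lemma to the names for the colors of tuples, and then amalgamates isomorphic copies of Cohen conditions. Lambie-Hanson \cite{LH,LHnote} ran the argument with a different higher-dimensional $\Delta$-system lemma, improving the bound for each fixed $r$.

We replace this machinery by one lemma about a single basis vector (Lemma~\ref{key}), which is proved by closing off a set and exhibiting an antichain. Apart from the basics of forcing, the only theorem we use is Ramsey's. We obtain Zhang's theorem in the following stronger form.

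\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item\label{part1} Let $V[G]$ be a ccc forcing extension of $V$ in which $2^{\aleph_0}\geq(\beth_\omega)^V$, for instance the extension by $\mathrm{Add}(\omega,\beth_\omega)$. Then in $V[G]$, $\mathbb{R}\to^+(\aleph_0)_r$ for every $r\in\omega$.
\item\label{part2} $\mathrm{ZFC}$ proves $\mathbb{R}\to^+(\aleph_0)_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with \cite{HLS}, part (\ref{part1}) settles the problem in all ccc extensions of a model of $\mathrm{GCH}$: there, $\mathbb{R}\to^+(\aleph_0)_r$ holds for all $r$ if and only if $2^{\aleph_0}>\aleph_\omega$. This covers the random real models and the usual models of Martin's Axiom.
\end{remark}

\begin{notation}
We write $W_\lambda=\bigoplus_{i<\lambda}\mathbb{Q}$ and let $E$ be its standard basis. Neither $W_\lambda$ nor $E$ is changed by forcing. If $\lambda\leq 2^{\aleph_0}$, then $W_\lambda$ embeds additively in $\mathbb{R}$, so it is enough to consider colorings of $W_\lambda$. For finite $F\subset E$, let $\Sigma(F)$ be the finite set of all sums $\sum_{e\in F}n_e e$ with each $n_e\in\{0,1,2\}$.
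\end{notation}

\section{The proof of Theorem \ref{main}}

\begin{definition}
Fix $\lambda$ and $1\leq r<\omega$. A \emph{type over} a finite set $F\subset E$ is a function $t:\Sigma(F)\times\{1,2\}\to r$. A \emph{type in} $S\subset E$ is a type over some finite subset of $S$. Now let $f:W_\lambda\to r$ be a coloring.
\begin{enumerate}
\item An element $a\in E$ \emph{realizes} the type $t$ over $F$ if $a\notin F$ and $f(y+na)=t(y,n)$ for all $y\in\Sigma(F)$ and $n\in\{1,2\}$.
\item For $A,S\subset E$ and $d\in E\setminus(S\cup A)$, we say that $A$ \emph{approximates $d$ over $S$} if every type in $S\cup A$ realized by $d$ is realized by some element of $A$.
\end{enumerate}
\end{definition}

\begin{remark}
There are at most $|S|+\aleph_0$ types in $S$. They are finite objects defined without reference to $f$, so forcing adds no new ones. If $A$ approximates $d$ over $S$, then for every finite $F\subset S\cup A$ there is $a\in A\setminus F$ such that
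\begin{equation}\label{copy}
f(y+na)=f(y+nd)\qquad\text{for all }y\in\Sigma(F),\ n\in\{1,2\}.\tag{$*$}
\end{equation}
We call such an $a$ a \emph{copy of $d$ over $F$}.
\end{remark}

We begin with part (\ref{part2}). Its proof is essentially that of \cite{Zhang}, and it shows how copies are used.

\begin{proof}[Proof of part (\ref{part2})]
Let $f:W_{\omega_1}\to 2$. Closing off in $\omega$ steps, find a countable $A\subset E$ such that every type in $A$ realized by an element of $E$ is realized by an element of $A$. Take any $d\in E\setminus A$. Then $A$ approximates $d$ over $\emptyset$, so for $i<\omega$ we can recursively choose a copy $a_i\in A$ of $d$ over $\{a_j:j<i\}$. By Ramsey's theorem, after passing to a subsequence there are $\rho_0,\rho_1,\rho_2<2$ such that for all $i<j<k<l$,
\[
f(2a_i+2d)=\rho_0,\qquad f(a_i+a_j+2d)=\rho_1,\qquad f(a_i+a_j+a_k+a_l)=\rho_2.
\]
By \eqref{copy}, also $f(2a_i+2a_j)=\rho_0$ and $f(a_i+a_j+2a_k)=\rho_1$. Choose $p<q\leq 2$ with $\rho_p=\rho_q$, and for $n<\omega$ let
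\[
x_n=\begin{cases}
a_n+d & \text{if }(p,q)=(0,1),\\
a_{2n}+a_{2n+1} & \text{if }(p,q)=(0,2),\\
\frac12(a_0+a_1)+a_{n+2} & \text{if }(p,q)=(1,2).
\end{cases}
\]
In each case the $x_n$ are distinct, $f(2x_n)=\rho_p$, and $f(x_n+x_{n'})=\rho_q$ for $n<n'$. So $X=\{x_n:n<\omega\}$ works.
\end{proof}

We turn to part (\ref{part1}). Working in $V$, fix $1\leq r<\omega$, a ccc forcing $\mathbb{P}$, the cardinal $\lambda=(\beth_{2r})^+$, and a $\mathbb{P}$-name $\dot f$ for a coloring $W_\lambda\to r$. We will show that $\mathbb{P}$ forces $\dot f$ to be constant on an infinite sumset $X+X$. This suffices, because $\lambda<\beth_\omega$.

For $r$ colors we need $r$ points, each approximated over the other points and their approximating sets. The next lemma produces them one at a time. What matters is that the bound on $|A|$ does not depend on $\mu$.

\begin{lem}\label{key}
Let $\mu$ be an infinite cardinal, and let $S,K\subset E$ be disjoint, with $|S|\leq\mu$ and $|K|>2^\mu$. Then there are $A\subset K$ with $|A|\leq\aleph_1$ and $d\in K\setminus A$ such that $\mathbb{P}$ forces that $A$ approximates $d$ over $S$ with respect to $\dot f$.
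\end{lem}

\begin{proof}
For countable $B\subset K$ and $a\in K$, let $N(B,a)$ be the set of types $t$ in $S\cup B$ for which some condition forces
\[
\text{``$a$ realizes $t$, and no element of $B$ does.''}
\]
For a fixed $B$, the function $N(B,\cdot)$ takes at most $2^\mu$ values. A set of size $2^\mu$ has only $2^\mu$ countable subsets. So, closing off in $\omega_1$ steps, we find $M\subset K$ of size at most $2^\mu$ such that for every countable $B\subset M$, each value of $N(B,\cdot)$ is attained at an element of $M$.

Take any $d\in K\setminus M$. For $\xi<\omega_1$, recursively choose $a_\xi\in M$ with
\[
N(B_\xi,a_\xi)=N(B_\xi,d),\qquad\text{where }B_\xi=\{a_\eta:\eta<\xi\},
\]
and let $A=\{a_\xi:\xi<\omega_1\}$.

Suppose that the conclusion fails for $A$ and $d$. Then there are a type $t$ in $S\cup A$ and a condition forcing that $d$ realizes $t$ and no element of $A$ does. For all sufficiently large $\xi<\omega_1$, $t$ is a type in $S\cup B_\xi$, and hence $t\in N(B_\xi,d)=N(B_\xi,a_\xi)$. For each such $\xi$, we therefore have a condition $p_\xi$ forcing that $\xi$ is the least index for which $a_\xi$ realizes $t$. These conditions form an uncountable antichain, a contradiction.
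\end{proof}

Still in $V$, fix pairwise disjoint $K_0,\dots,K_{r-1}\subset E$ with $|K_k|=(\beth_{2k+2})^+$. For $k=r-1,\dots,0$, in this order, obtain $A_k\subset K_k$ and $d_k\in K_k\setminus A_k$ by applying Lemma~\ref{key} with $\mu=\beth_{2k+1}$ to $K_k$ and
\[
S_k=\bigcup_{j<k}K_j\ \cup\bigcup_{k<j<r}\bigl(A_j\cup\{d_j\}\bigr).
\]
The lemma applies since $|S_k|\leq(\beth_{2k})^+\leq\mu$. Note that $A_j\cup\{d_j\}\subset S_k$ for all $j\neq k$.

From now on we work in a generic extension $V[G]$, with $f=\dot f^G$. Choose elements $a^k_i\in A_k$, for $i<\omega$ and $k<r$, in the order
\[
a^0_0,\ a^1_0,\ \dots,\ a^{r-1}_0,\ a^0_1,\ a^1_1,\ \dots,\ a^{r-1}_1,\ \dots,
\]
so that $a^k_i$ is a copy of $d_k$ over the set consisting of all previously chosen elements and all $d_j$ with $j\neq k$. This is possible because that set is a finite subset of $S_k\cup A_k$. The elements $a^k_i$ and $d_k$ are all distinct, and \eqref{copy} gives the following rule.

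\begin{claim}\label{replace}
Let $v$ be a linear combination of the $a$'s and $d$'s with coefficients in $\{0,1,2\}$. Suppose that $a^k_i$ is the last chosen of the $a$'s occurring in $v$, and that $d_k$ does not occur in $v$. Then replacing $a^k_i$ by $d_k$ does not change the color of $v$. \qed
\end{claim}

For $l\leq r$ and $i_0<\dots<i_{l-1}<\omega$, put
\[
w_l(i_0,\dots,i_{l-1})=\sum_{k<l}\bigl(a^k_{i_k}+d_k\bigr)+2\sum_{l\leq k<r}d_k .
\]
By Ramsey's theorem, there is an infinite $I\subset\omega$ such that for each $l\leq r$, the vectors $w_l(i_0,\dots,i_{l-1})$ with indices in $I$ all have the same color $\rho_l$. Discarding the $a^k_i$ with $i\notin I$ and renumbering does not affect Claim~\ref{replace}, so we may assume that $I=\omega$. There are only $r$ colors, so $\rho_l=\rho_m$ for some $l<m\leq r$. Define
\[
u=\sum_{k<l}\bigl(a^k_k+d_k\bigr)+2\sum_{m\leq k<r}d_k,
\qquad
x_n=\frac{u}{2}+\sum_{l\leq k<m}a^k_{rn+k}\quad(n<\omega).
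\]
The $x_n$ are distinct, since $l<m$.

\begin{claim}\label{finish}
For all $n<n'<\omega$, we have $f(2x_n)=\rho_l$ and $f(x_n+x_{n'})=\rho_m$.
\end{claim}

\begin{proof}
We have
\[
2x_n=u+2\sum_{l\leq k<m}a^k_{rn+k},\qquad
x_n+x_{n'}=u+\sum_{l\leq k<m}a^k_{rn+k}+\sum_{l\leq k<m}a^k_{rn'+k}.
\]
In both vectors all coefficients lie in $\{0,1,2\}$, and no $d_k$ with $l\leq k<m$ occurs. Moreover, reading from left to right, the lower indices of the $a$'s strictly increase, so the $a$'s appear in the order in which they were chosen. We can therefore use Claim~\ref{replace}, for $k=m-1,\dots,l$ in turn, to replace the $k$-th term of the last sum by $d_k$. This gives
\begin{align*}
f(2x_n)&=f\Bigl(u+2\sum_{l\leq k<m}d_k\Bigr)=f\bigl(w_l(0,\dots,l-1)\bigr)=\rho_l,\\
f(x_n+x_{n'})&=f\Bigl(u+\sum_{l\leq k<m}\bigl(a^k_{rn+k}+d_k\bigr)\Bigr)\\
&=f\bigl(w_m(0,\dots,l-1,\,rn+l,\dots,rn+m-1)\bigr)=\rho_m.\qedhere
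\end{align*}
\end{proof}

Since $\rho_l=\rho_m$, the coloring $f$ is constant on $X+X$ for $X=\{x_n:n<\omega\}$. This proves part (\ref{part1}).

\begin{remark}
In both parts, the vectors $2x_n$ have coordinates in $\{0,1,2\}$. Given a coloring $g$ of $\bigoplus_{i<\lambda}\mathbb{N}$, where $0\in\mathbb{N}$, apply the proof to any extension to $W_\lambda$ of $x\mapsto g(2x)$, and take the set $\{2x_n:n<\omega\}$. Thus, as in \cite{Zhang}, the results hold for direct sums of copies of $\mathbb{N}$ as well. When $\mathbb{P}$ is trivial, the proof of part (\ref{part1}) gives the theorem of Leader and Russell.
\end{remark}

\section{Acknowledgement}

The proof borrows several ideas. Comparing $r+1$ patterns by the pigeonhole principle is the method of Leader and Russell \cite{LR}; according to \cite{6authors}, Komj\'ath found it independently. The arrangement in $r$ blocks, each with a limit point, and the shape of the vectors $x_n$ come from \cite{6authors}. Choosing copies of the limit points in rotation is the idea of Zhang \cite{Zhang}, whose paper is the closest to this one. The recursion in Lemma~\ref{key} is modeled on the end-homogeneous sequences of Erd\H{o}s and Rado \cite{ER}. Treating ``some condition forces'' as a ground model property of a tuple, and then invoking the chain condition, has a precedent in Shelah's proof that certain ranks of models are preserved by ccc forcing \cite{Shelah}. The contribution of this note is Lemma~\ref{key} and its use, from the largest block downwards, in place of the higher-dimensional $\Delta$-system lemma and the amalgamation of conditions.

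\end{document}
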